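\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{\bf The minimum size of maximal fan-plane graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\it fan-plane graph} is a graph drawn in the plane so that the edges crossing any given edge have a common end and cross it from the same side. It is maximal if no edge can be added to the drawing. In 2014, Binucci et al.\ asked how few edges a maximal fan-planar graph can have. We answer this question for fixed drawings. For $n\ge13$, the minimum size of a maximal fan-plane graph of order $n$ is $\frac32n$ if $8\mid n$, and $\lfloor\frac32n\rfloor+1$ otherwise. For $2$-connected graphs it is $\lceil\frac53n\rceil-2$, and for strongly fan-plane graphs it is $2n+O(1)$. When the drawing is not fixed, we prove the lower bound $2n-2$.
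\end{abstract}

\section{Introduction}

\subsection{Lower bounds on the sizes of maximal drawings}

Throughout, graphs are finite and have no loops or multiple edges. Drawings are {\it simple}: two edges share at most one point, which is a common end or a proper crossing.

A drawing is {\it fan-planar} if, whenever an edge $e$ is crossed by two or more edges, these edges have a common end $s$ and, directed away from $s$, cross $e$ from the same side. Any two of them form with $e$ a closed curve through $s$. The drawing is {\it strongly fan-planar} if no such curve encloses the ends of $e$. The first notion, also called weak fan-planarity, is the original definition of Kaufmann and Ueckerdt \cite{KU14}. The second was adopted in the journal version \cite{KU}, following an observation of Klemz et al.\ \cite{Kl}. The two notions define different graph classes, and in both the maximum size is $5n-10$ for large order $n$ \cite{CF,KU}.

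A graph with a fixed (strongly) fan-planar drawing is a {\it (strongly) fan-plane graph}. It is {\it maximal} if no edge can be added to this drawing without leaving the class. An abstract graph is {\it maximal (strongly) fan-planar} if it has such a drawing and no proper supergraph on the same vertices has one.

Once crossings are allowed, maximal drawings can be sparse. Brandenburg et al.\ \cite{Br} discovered this for $1$-plane graphs, in which each edge has at most one crossing. Their lower bound was improved by Bar\'at and T\'oth \cite{BT}, and the exact value was found by Huang, Ouyang, Zhang and Dong.

\begin{theorem}[\cite{HOZD}]
For $n\ge5$, the minimum size of a maximal $1$-plane graph of order $n$ is $\lceil\frac73n\rceil-3$.
\end{theorem}

The same question has been studied for $k$-plane graphs \cite{Ch} and for IC-plane and NIC-plane graphs \cite{Di}. For fan-planarity, in its original sense, it was raised by Binucci et al.

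\begin{problem}[\cite{Bi}]\label{prob}
What is the minimum number of edges of maximal fan-planar graphs?
\end{problem}

As for $1$-planarity, the problem can be read with or without a fixed drawing. We know of no earlier non-trivial lower bound for either reading. In this paper we solve it for fixed drawings. Let $m(n)$, $m_2(n)$ and $m_s(n)$ denote the minimum size of a maximal fan-plane graph, a $2$-connected maximal fan-plane graph, and a maximal strongly fan-plane graph of order $n$, respectively.

\begin{theorem}\label{main}
For all $n\ge13$,
\[
m(n)=\begin{cases}\frac32n,&\text{if }8\mid n,\\[2pt] \lfloor\frac32n\rfloor+1,&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{theorem}\label{main2}
$m_2(n)=\lceil\frac53n\rceil-2$ for all $n\ge11$.
\end{theorem}

\begin{theorem}\label{strong}
$2n-2\le m_s(n)\le2n+18$ for all $n\ge5$, and $m_s(n)\le2n$ if $5\mid n$.
\end{theorem}

Thus the two definitions, which have the same maximum density, have different minimum densities. Without a fixed drawing we obtain the following bound.

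\begin{theorem}\label{abstract}
Every maximal fan-planar graph and every maximal strongly fan-planar graph of order $n\ge4$ has at least $2n-2$ edges.
\end{theorem}

We do not claim that Theorem~\ref{abstract} is sharp. That reading of Problem~\ref{prob} remains open, as does the additive constant in Theorem~\ref{strong}.

Our method comes from \cite{HOZD}. There the graph is grown by attaching copies of $K_4$, while a count is kept of the ``nests'' in which edges can be saved. Here two crossing edges need not span a $K_4$. We therefore grow a slightly larger graph by attaching triangles, and configurations that we call ``belts'' take the place of nests.

\subsection{Terminology and definitions}

We write $n(G)$ and $e(G)$ for the order and size of $G$. Edges are piecewise smooth arcs, and no three pass through one crossing. We regard the plane as a sphere with a marked point $\infty$. A {\it cell} is a component of the complement of the drawing, and the {\it outer} cell is the one containing $\infty$. The boundary of a region $C$ is $\bd(C)$. For a cell $C$, let $\nu(C)$ be the number of vertices on $\bd(C)$.

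An {\it anchor} of a crossed edge $e$ is a common end of all edges crossing $e$. It is unique if $e$ is crossed at least twice.

Suppose that $f$ and $f'$ have a common end $s$ and cross $e$ at $p$ and $p'$. The arcs $sp$, $pp'$ and $p's$ form a simple closed curve. The {\it wedge} $W(e;f,f')$ is the open side of this curve that borders $pp'$ on the side from which $f$ and $f'$ arrive from $s$. The four remaining arcs of $e,f,f'$ lie on the other side, so the wedge contains no end of these three edges. A fan-plane graph is strongly fan-plane exactly when no wedge contains $\infty$.

Section~\ref{sec2} introduces labels and belts. Section~\ref{sec3} derives the consequences of maximality and splits a drawing into linked pieces. Section~\ref{sec4} treats these pieces by $K_3$-extension sequences, and Section~\ref{sec5} bounds the size of graphs having a cell with at most one vertex. Section~\ref{sec6} gives the constructions and proves the theorems.

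\section{Preliminaries}\label{sec2}

In this section $G$ is any fan-plane graph. We begin with a standard fact about simple drawings.

\begin{lemma}\label{c4}
If $ay$ crosses $bz$, then $az$ does not cross $by$.
\end{lemma}

\begin{proof}
Suppose that all four edges are present and that $ay$ crosses $bz$ at $p$. The arcs $py$, $yb$ and $bp$ form a simple closed curve with $a$ and $z$ on the same side. The edge $az$ can meet this curve only in $by$, and at most once. Hence it does not meet it.
\end{proof}

A {\it midpoint} of an edge $uv$ is an interior point that is not a crossing. It divides the edge into its {\it $u$-half} and its {\it $v$-half}. A {\it halving} of $G$ is a choice of a midpoint on every edge and of an anchor $\sigma(e)$ for every crossed edge $e$, such that whenever $e$ and $f$ cross, they do so on the $\sigma(f)$-half of $e$.

\begin{lemma}\label{halving}
Every fan-plane graph has a halving.
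\end{lemma}

\begin{proof}
Let $e=uv$, and consider the edges crossing $e$ that are crossed at least twice. Each has anchor $u$ or $v$. We claim that, going from $u$ to $v$, we meet those with anchor $u$ first.

Suppose instead that $f=st$ and $f'=st'$ cross $e$ at $p$ and $p'$ in this order, where $f$ has anchor $v$ and $f'$ has anchor $u$. Let $g\ne e$ cross $f$, and let $g'\ne e$ cross $f'$ at $q'$. Only $e$ contains both $u$ and $v$, so $g$ does not cross $f'$ and $g'$ does not cross $f$. Put $W=W(f;e,g)$ and $W'=W(f';e,g')$, and direct $f$ and $f'$ away from $s$.

The edge $f'$ meets $\bd(W)$ only at $p'$, and $s\notin W$. So the arc of $f'$ after $p'$ lies in $W$. Likewise, the arc of $f$ after $p$ lies in $W'$. Thus $W'$ borders $e$ on the side to which $f$ and $f'$ leave it. It follows that $q'$ comes after $p'$ on $f'$, and so $q'\in W$.

Now $g'$ starts at $u\notin W$, and it can meet $\bd(W)$ only by crossing $g$, at most once. Hence $g'$ crosses $g$ and ends in $W$. The ends of $f$ differ from $u$ and lie outside $W$. So $g$ is crossed by the independent edges $f$ and $g'$, a contradiction.

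By the claim, we can put the midpoint of $e$ between the two groups. Do this for every edge. If an edge $f$ is crossed only once, by $e$, let $\sigma(f)$ be the end of $e$ whose half contains the crossing.
\end{proof}

From now on a halving is fixed, and subdrawings inherit it. The {\it label} of a crossing of $e$ and $f$ is the pair $\{\sigma(e),\sigma(f)\}$. We use the following immediate fact throughout.
\begin{quote}
If $a$ is an end of $e$ and $\sigma(e)=b$, then every crossing on the $a$-half of $e$ has label $\{a,b\}$ and lies on the $b$-half of an edge $f$ with $\sigma(f)=a$.
\end{quote}
Let $G^+$ be the abstract graph obtained from $G$ by making every label an edge. A label is {\it missing} if it is not an edge of $G$, and $\beta(G)$ denotes the number of missing labels.

Fix a label $\{a,b\}$, and direct the halves that carry it away from $a$ and $b$. A crossing with this label is {\it first} if no crossing precedes it on either of its two halves. It is {\it last} if no crossing follows it on either half.

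A {\it ring} for $\{a,b\}$ is a cyclic sequence of edges $e_1,f_1,\dots,e_k,f_k$ such that, for all $i$ modulo $k$,
\begin{itemize}
\item $e_i=ay_i$, $\sigma(e_i)=b$, $f_i=bz_i$ and $\sigma(f_i)=a$;
\item $f_i$ crosses $e_i$ at a point $p_i$ and $e_{i+1}$ at a point $q_i$; and
\item $q_{i-1}$ precedes $p_i$ on $e_i$, and $p_i$ precedes $q_i$ on $f_i$.
\end{itemize}
A {\it belt} is a ring for $\{a,b\}$ with $k$ as small as possible (see Figure~\ref{fig}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=4,yscale=1.9]
\begin{scope}
\clip (0.35,-1) rectangle (2.35,1);
\foreach \i in {0,1,2,3}{
\draw (\i-1,1)--(\i+0.5,-0.5);
\draw (\i-0.5,-1)--(\i+1,0.5);
\draw[line width=1.6pt] (\i-0.25,0.25)--(\i+0.25,-0.25)--(\i+0.75,0.25);}
\end{scope}
\draw[dashed] (0.35,-1) rectangle (2.35,1);
\node[above] at (1.35,1) {$a$}; \node[below] at (1.35,-1) {$b$};
\foreach \x/\y/\l in {1.5/-0.5/y_1,0.5/-0.5/y_2,2/0.5/z_1,1/0.5/z_2}
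{\node at (\x,\y) {$\bullet$}; \node[right] at (\x,\y) {$\l$};}
\node[below] at (1.25,-0.3) {$p_1$}; \node[below] at (2.25,-0.3) {$p_2$};
\node[above] at (1.75,0.3) {$q_1$}; \node[above] at (0.75,0.3) {$q_2$};
\end{tikzpicture}
\caption{A belt with $k=2$. The left and right sides are identified, the top side is contracted to $a$ and the bottom side to $b$. The curve $\Gamma$ is bold.}
\label{fig}
\end{figure}

\begin{lemma}\label{exist}
A label with no first crossing, or with no last crossing, has a belt.
\end{lemma}

\begin{proof}
We can move backwards forever, or forwards forever, along the directed halves from one crossing with this label to another. This yields a directed closed walk. Its maximal arcs along single edges form a ring.
\end{proof}

In a belt, the crossings $p_i$ and $q_i$ cut each edge into three arcs. Starting from $a$ or $b$, we call them its {\it spoke}, its {\it middle} and its {\it tail}.

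\begin{lemma}\label{belt}
Every belt has the following properties.
\begin{enumerate}
\item[(a)] We have $k\ge2$. The $2k$ edges are distinct and cross one another only at the points $p_i$ and $q_i$.
\item[(b)] The spokes and middles divide the sphere into $2k$ regions, called {\em pockets}. Those {\em at $a$} are the wedges $R_i=W(f_i;e_i,e_{i+1})$, and $R_i$ contains the tail of $f_{i-1}$. Symmetrically, each of the $k$ pockets {\em at $b$} is a wedge containing the tail of one $e_i$.
\item[(c)] We have $ab\notin E(G)$. No edge of $G^+$ joins vertices in different pockets, and no vertex in a pocket at $a$ forms a label with $b$.
\item[(d)] An edge from $a$ to a vertex in $R_i$ lies in $R_i$. An edge from $b$ to a vertex in $R_i$ enters $R_i$ across $e_i$ and never leaves it.
\end{enumerate}
Statements (c) and (d) also hold with the roles of $a$ and $b$ exchanged.
\end{lemma}

\begin{proof}
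Two edges cross at most once, so $k\ge2$. If $e_i=e_j$ with $i\ne j$, then $q_{i-1}$ precedes $p_j$ or $q_{j-1}$ precedes $p_i$. Either gives a shorter ring. So the $e_i$ are distinct, and likewise the $f_i$.

Suppose that $e_i$ crosses $f_j$ at $r$, where $j\notin\{i-1,i\}$. If $r$ is after $q_{i-1}$ on $e_i$ and before $q_j$ on $f_j$, then $e_i,f_j,e_{j+1},\dots,f_{i-1}$ is a shorter ring. If $r$ is before $p_i$ on $e_i$ and after $p_j$ on $f_j$, then $e_i,f_i,\dots,e_j,f_j$ is a shorter ring. Hence $r$ lies on two spokes or on two tails. In particular, the middles form a simple closed curve $\Gamma$ that no spoke or tail crosses.

At $q_{i-1}$, the spoke of $e_i$ and the tail of $f_{i-1}$ lie on the same side of $\Gamma$. At $p_i$, so do the tail of $e_i$ and the spoke of $f_i$. These two sides are different, because $f_{i-1}$ and $f_i$ cross $e_i$ from the same side. Thus the spokes of all $e_i$ and the tails of all $f_i$ lie on the side of $\Gamma$ containing $a$. The other spokes and tails lie on the side containing $b$. So $r$ does not exist, and (a) holds.

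The spokes at $a$ cut their side into $k$ regions, the $i$-th of which is bounded by arcs of $e_i,f_i,e_{i+1}$. It does not contain $b$, so it is the wedge $R_i$. The tail of $f_{i-1}$ starts between the spoke and the middle of $e_i$, so it lies in $R_i$. The other side is symmetric. This proves (b).

An edge $ab$ would have to cross $\Gamma$, and hence an adjacent edge. Every crossing on a spoke or middle has label $\{a,b\}$, so an edge of $G$ avoiding $a$ and $b$ stays in one pocket. The two vertices of any other label are joined by a curve running along two halves with that label, and this curve crosses no spoke or middle. This proves (c).

An edge at $a$ can cross $\bd(R_i)$ only in $f_i$. It does so in the same direction as $e_i$, that is, out of $R_i$. An edge at $b$ can cross $\bd(R_i)$ only in $e_i$ or $e_{i+1}$, once each. It crosses $e_i$ into $R_i$, as $f_{i-1}$ does, and $e_{i+1}$ out of $R_i$, as $f_i$ does. This proves (d).
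\end{proof}

By (b), some pocket contains $\infty$. Hence {\it a strongly fan-plane graph has no belt}, and each of its labels lies on a cell at a first crossing. This is essentially \cite[Lemma~1]{KU}, which fails for fan-plane graphs in general, as Klemz et al.\ \cite{Kl} observed. The ``double hearts'' of \cite{CF} are closely related to belts with $k=2$.

\section{Full graphs and the splitting rule}\label{sec3}

Say that a cell $C$ {\it sees} a vertex $s$ if $\bd(C)$ contains an arc of the $s$-half of some edge. A non-empty fan-plane graph $G$ is {\it full} if it has the following properties.
\begin{enumerate}
\item[(F1)] $G$ has no isolated vertex.
\item[(F2)] Every crossed edge $e$ forms a triangle of $G^+$ with $\sigma(e)$.
\item[(F3)] If a cell $C$ sees $s$ and $w\ne s$ is a vertex on $\bd(C)$, then $ws\in E(G^+)$.
\item[(F4)] Every missing label has a belt.
\end{enumerate}

\begin{proposition}\label{full}
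Every maximal fan-plane graph and every maximal strongly fan-plane graph of order at least $2$ is full.
\end{proposition}

\begin{proof}
We first prove the following claim.

\step{Claim.} {\it Let $\bd(C)$ contain a vertex $w$ and an arc of the $s$-half of an edge $f$, where $s\ne w$. Let $g_1,\dots,g_r$ be the edges crossing $f$ between this arc and $s$. If $w$ is not an end of any $g_j$, then $ws\in E(G)$.}

\medskip
Otherwise, draw a new edge $h$ from $w$ through $C$ to a point beside the arc, and then closely along $f$ to $s$. It crosses exactly $g_1,\dots,g_r$, none of which is adjacent to it. These edges cross $h$ as they cross $f$. Also $\sigma(g_j)=s$, and $h$ crosses $g_j$ from the same side as $f$. So the new drawing is simple and fan-planar. Every new wedge is a thin strip between $h$ and $f$, or differs from an old wedge by part of this strip. Hence strong fan-planarity is also preserved. This contradicts maximality and proves the claim.

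Since $G$ has an edge, the cell containing an isolated vertex would see some vertex. So the claim gives (F1).

For (F2), let $e=uv$ and $s=\sigma(e)$. If the $u$-half of $e$ is crossed, then $\{u,s\}$ is a label. Otherwise, let $f$ be the first edge crossing $e$ from $u$. Then $\sigma(f)=v$, and some cell has on its boundary both $u$ and the arc of $f$ leaving this crossing towards $s$. The edges crossing $f$ between there and $s$ contain $v$ and differ from $e$, so they avoid $u$. The claim gives $us\in E(G)$. The same argument applies to $v$.

Property (F3) follows from the claim, unless $w$ is an end of some $g_j$. In that case it follows from (F2), since $\sigma(g_j)=s$.

Finally, if $\{a,b\}$ has a first crossing, then $a$ and $b$ lie on a common cell, so $ab\in E(G)$. Thus (F4) follows from Lemma~\ref{exist}.
\end{proof}

\begin{lemma}\label{small}
If a full graph $G$ has a cell $C$ with $\nu(C)\le1$, then $\bd(C)$ contains an arc of an edge between two distinct crossings, and $n(G)\ge5$.
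\end{lemma}

\begin{proof}
The first assertion is clear if $\nu(C)=0$. Otherwise, follow $\bd(C)$ from its only vertex $v$. We reach a crossing and continue along an edge not incident with $v$, which must lead to another crossing. An edge and two edges crossing it have five ends in total.
\end{proof}

Call two edges of $G^+$ {\it equivalent} if they are joined by a sequence of edges in which consecutive members lie in a common triangle of $G^+$. A full graph is {\it linked} if all edges of $G^+$ are equivalent. By (F2), two crossing edges are equivalent to their label, and hence to each other.

\begin{lemma}\label{split}
Let $G$ be full but not linked. Then there are a set $X$ of at most one vertex, a cell $C_0$ with no vertex outside $X$ on its boundary, and a simple closed curve in $C_0\cup X$ that splits $G$ into two full graphs $G_1$ and $G_2$ with $V(G_1)\cap V(G_2)=X$. Each $G_i$ has a cell containing $C_0$ whose boundary lies in $\bd(C_0)$, and its other cells are cells of $G$.
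\end{lemma}

\begin{proof}
We find the curve in two cases.

\step{Case 1:} the drawing is disconnected as a point set.

Some cell $C_0$ contains a simple closed curve with edges on both sides, and $C_0$ sees vertices on both sides. No edge of $G^+$ joins the two sides. So $\nu(C_0)=0$ by (F3), and we take $X=\emptyset$.

\step{Case 2:} the drawing is connected.

As $G$ is not linked, some vertex $v$ has two inequivalent edges $e$ and $e'$ that are consecutive around it. Let $C_0$ be the cell in the angle between them. Let $x$ be the other end of $e$ if the $v$-half of $e$ is uncrossed, and let $x=\sigma(e)$ otherwise. Then $C_0$ sees $x$, and $vx$ is an edge of $G^+$ equivalent to $e$. Define $x'$ from $e'$ in the same way.

Suppose that $\bd(C_0)$ contains a vertex $w\ne v$. By (F3), $w$ is equal or adjacent in $G^+$ to each of $v,x,x'$. Then both $e$ and $e'$ are equivalent to $vw$, a contradiction. So $v$ is the only vertex on $\bd(C_0)$.

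Follow $\bd(C_0)$ from our angle along $e$ until it returns to $v$. We pass only crossings on the way, so we return along an edge equivalent to $e$, and hence not along $e'$. Thus $C_0$ has a second angle at $v$. An arc in $C_0$ joining the two angles gives a closed curve separating $e$ from $e'$. Take $X=\{v\}$.

\medskip
In both cases the statement about cells is clear. Since $|X|\le1$, all crossings with a given label lie on the same side of the curve, and $G_i^+=G^+[V(G_i)]$. Hence $G_1$ and $G_2$ inherit (F1)--(F4).
\end{proof}

We always choose the curve to avoid $\infty$, and we let $G_1$ be the part outside it.

\section{$K_3$-extension sequences}\label{sec4}

Throughout this section $G$ is a linked full graph of order $n$, and $\beta=\beta(G)$. Let $S$ be a proper subset of $V(G)$ that spans an edge of $G^+$. A {\it $K_3$-link} from $S$ is a triangle of $G^+$ with exactly two vertices in $S$. One exists, because an edge inside $S$ is equivalent to an edge not inside $S$. Adding its third vertex to $S$ is a {\it $K_3$-extension}, and it adds at least two edges to $G^+[S]$.

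Starting from any edge $v_1v_2$ of $G^+$, repeated extensions give a {\it $K_3$-extension sequence} $v_1,\dots,v_n$. For $i\ge3$, the subgraph of $G^+$ induced by $v_1,\dots,v_i$ is $2$-connected. Moreover,
\begin{equation}\label{count}
e(G)=2n-3+\xi-\beta,\qquad\text{where }\xi=e(G^+)-(2n-3)\ge0 .
\end{equation}
If $\xi=0$, each new vertex has exactly two earlier neighbours, so $G^+$ is a {\it $2$-tree}. A $2$-tree has $n-2$ triangles and no $K_4$. By induction, the incidence graph between its edges and its triangles is a tree.

\begin{proposition}\label{ineq}
If $\beta\ge1$, then $n\ge3\beta+3$. Consequently, $e(G)\ge\frac53n-2$ whenever $n\ge3$.
\end{proposition}

\begin{proof}
Assume that $\beta\ge1$, and fix a belt for each missing label. Take a $K_3$-extension sequence in which $\{v_1,v_2\}$ is a missing label. Say that a pair {\it owns} $v_j$, where $j\ge3$, if it is exactly the set of earlier neighbours of $v_j$ in $G^+$. Each vertex has at most one owner.

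Let $\{a,b\}$ be a missing label. By Lemma~\ref{belt}, it has at least four pockets, and each contains a vertex. Suppose that a pocket contains no vertex that precedes the later of $a$ and $b$. By Lemma~\ref{belt}(c), the earliest vertex in this pocket has no earlier neighbours other than $a$ and $b$. So it is owned by $\{a,b\}$. In particular, $\{v_1,v_2\}$ owns at least four vertices.

For any other missing label, let $b=v_i$ come after $a$, so that $i\ge3$. The set $\{v_1,\dots,v_{i-1}\}\setminus\{a\}$ induces a connected subgraph of $G^+$, so it lies in one pocket. Hence $\{a,b\}$ owns at least three vertices.

Therefore $n-2\ge3\beta+1$, and (\ref{count}) gives $e(G)\ge2n-3-\frac{n-3}3=\frac53n-2$. If $\beta=0$, then $e(G)\ge2n-3\ge\frac53n-2$ for $n\ge3$.
\end{proof}

\begin{lemma}\label{nobelt}
If $\beta=0$ and $G$ has a crossing, then $e(G)\ge2n-2$.
\end{lemma}

\begin{proof}
Otherwise $G=G^+$ is a $2$-tree. Let $\{a,b\}$ be any label. It is an edge of $G$, so it has no belt, and by Lemma~\ref{exist} it has a last crossing $p$. Let $ay$ and $bz$ be the edges crossing at $p$. By (F2), $aby$ and $abz$ are triangles.

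Let $C$ be the cell at $p$ between the arcs leading to $y$ and to $z$. Since $p$ is last, $C$ sees both $y$ and $z$. If the $y$-half of $ay$ is uncrossed, then $y\in\bd(C)$, and (F3) gives $yz\in E(G)$. This creates a $K_4$, which is impossible. Hence $\{y,b\}$ is a label, and similarly so is $\{z,a\}$.

Thus every label lies in two triangles, each of which contains a second label. This gives a cycle in the incidence graph between edges and triangles, a contradiction.
\end{proof}

\section{Inequalities for graphs with a cell of at most one vertex}\label{sec5}

\subsection{Fan-plane graphs}

A {\it page} of an edge $ab$ of $G^+$ is a common neighbour of $a$ and $b$ in $G^+$. In a full graph, (F2) shows that both edges through a crossing with label $\{a,b\}$ join $a$ or $b$ to a page of $ab$. So every label has at least two pages, and every missing label has at least four.

\begin{lemma}\label{four}
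Let $G$ be full, and let $\{a,b\}$ be a missing label with exactly four pages. Then only the four crossings of its belt have this label, and every cell with one of them on its boundary also has $a$ or $b$ on its boundary.
\end{lemma}

\begin{proof}
The belt has $k=2$, and the pages are $y_1,y_2,z_1,z_2$. The only other edges that could carry the label are $az_i$ and $by_i$. By Lemma~\ref{belt}(d), these lie in four different pockets, each of which meets the belt only in the tail of an adjacent edge. This proves the first assertion.

Hence the boundary of a pocket at $a$ is met from inside only at $a$ and at the start of one tail. These two points cut the boundary into two arcs. Each arc borders a single cell of the pocket, and this cell has $a$ on its boundary. Every cell of the pocket at a crossing of the belt is one of these. Pockets at $b$ are symmetric.
\end{proof}

\begin{lemma}\label{base}
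Let $G$ be a linked full graph of order $n$ with a cell $C$ such that $\nu(C)\le j$, where $j\in\{0,1\}$. Then $e(G)\ge\frac12(3n-j)$. If $j=0$, equality implies $n=8$.
\end{lemma}

\begin{proof}
By Lemma~\ref{small}, $G$ has a crossing and $n\ge5$. If $\beta=0$, then Lemma~\ref{nobelt} gives $e(G)\ge2n-2>\frac32n$. So assume that $\beta\ge1$, and put $\rho=n-3\beta-3$. Then $\rho\ge0$ by Proposition~\ref{ineq}, and (\ref{count}) becomes
\begin{equation}\label{slack}
2e(G)-3n=\beta+\rho+2\xi-3 .
\end{equation}

\step{Claim 1.} $\beta+\rho\ge2$.

\medskip
Otherwise $\beta=1$ and $n=6$. The missing label $\{a,b\}$ then has four pockets with one vertex each, and no other edge of $G^+$ has two pages. So $\{a,b\}$ is the only label. By Lemma~\ref{four}, $G$ consists of the belt and the four uncrossed edges $az_i$ and $by_i$. Each pocket is divided into two cells with two vertices each, contrary to $\nu(C)\le1$. The claim holds.

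Claim 1 and (\ref{slack}) settle the case $j=1$. Now let $j=0$, and suppose that $e(G)\le\frac32n$. If $n=8$, then $\beta=1$ and $\rho=2$, so equality holds by (\ref{slack}). Suppose that $n\ne8$. Then (\ref{slack}) and Claim 1 give $\xi=0$ and
\[
(\beta,\rho)\in\{(1,1),(2,0),(2,1),(3,0)\}.
\]

\step{Claim 2.} {\it We have $\beta\le2$, some missing label has exactly five pages, and every edge of $G^+$ with more than one page is a missing label.}

\medskip
Let $\pi(g)$ be the number of pages of an edge $g$ of the $2$-tree $G^+$. Then
\[
\sum_g(\pi(g)-1)=3(n-2)-(2n-3)=3\beta+\rho .
\]
Each missing label contributes at least $3$, and each other label at least $1$. By Lemmas~\ref{small} and~\ref{four}, $\bd(C)$ contains two crossings, and neither has a missing label with four pages. Hence $\rho=1$, so $\beta\le2$, and the two crossings have the same label. This label is either an edge of $G$ with two pages or a missing label with five. The former is impossible by Lemma~\ref{c4}. The claim follows.

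Let $\{a,b\}$ be the label with five pages. Its belt has $k=2$. By symmetry, we may assume that a pocket $R=R_i$ at $a$ contains two pages $h$ and $z$. The other pockets contain one page each.

\step{Claim 3.} {\it After possibly exchanging $h$ and $z$, some cell has $h$ on its boundary and sees $z$.}

\medskip
Since $\beta\le2$, at most one of $ah,bh,az,bz$ is a label. We may assume that $ah$ and $bh$ are not. They are then edges of $G$ with one page each, so every crossing on them has label $\{a,b\}$. Also $bz\in E(G)$ by Lemma~\ref{belt}(c).

By Lemma~\ref{belt}(d), an edge of $G$ that joins $a$ or $b$ to a page and meets $R$ is one of $ah,bh,az,bz$. Moreover, $ah$ lies in $R$, as does $az$ if it is present, while $bh$ and $bz$ enter $R$ across $e_i$ and stay there. So the only possible crossings in $R$ with label $\{a,b\}$ are that of $ah$ with $bz$ and that of $az$ with $bh$. By Lemma~\ref{c4}, at most one of them occurs.

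If one occurs, then the arcs from it to $h$ and to the midpoint of the edge at $z$ are uncrossed. The cell between these arcs is as required. If neither occurs, consider the arc of $e_i$ between its crossings with $bh$ and $bz$. It is uncrossed, and so are the arcs from its ends to $h$ and to the midpoint of $bz$. The cell in $R$ along these three arcs is as required. The claim holds.

By Claim 3 and (F3), $hz\in E(G^+)$. Thus $a,b,h,z$ span a $K_4$ in a $2$-tree, a contradiction.
\end{proof}

\begin{proposition}\label{weakcell}
Let $G$ be a full graph of order $n$ with a cell $C$ such that $\nu(C)\le j$, where $j\in\{0,1\}$. Then $e(G)\ge\frac12(3n-j)$. If $j=0$, equality implies $8\mid n$.
\end{proposition}

\begin{proof}
We use induction on $n$. If $G$ is linked, apply Lemma~\ref{base}. Otherwise, split $G$ by Lemma~\ref{split}. One part has a cell whose boundary lies in $\bd(C)$, and the other has a cell with at most $|X|$ vertices. Since $n(G_1)+n(G_2)=n+|X|$,
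\[
e(G)\ge\tfrac12\bigl(3(n+|X|)-j-|X|\bigr)=\tfrac12(3n-j)+|X| .
\]
If $j=0$ and $e(G)=\frac32n$, then $X=\emptyset$ and equality holds for both parts. So both their orders are divisible by $8$.
\end{proof}

\subsection{Strongly fan-plane graphs}

A full strongly fan-plane graph has no belt, so $G^+=G$ by (F4).

\begin{proposition}\label{strongcell}
Let $G$ be a full strongly fan-plane graph of order $n$ whose outer cell $C$ has $\nu(C)\le j$, where $j\in\{0,1\}$. Then $e(G)\ge2(n-j)$.
\end{proposition}

\begin{proof}
We use induction on $n$. If $G$ is not linked, split it by Lemma~\ref{split}. The outer cells of $G_1$ and $G_2$ have at most $j$ and $|X|$ vertices, respectively. So $e(G)\ge2(n(G_1)-j)+2(n(G_2)-|X|)=2(n-j)$.

Let $G$ be linked. For $j=1$, apply Lemmas~\ref{small} and~\ref{nobelt}. For $j=0$, let $g_1,\dots,g_r$ be the cyclic sequence of edges along a boundary walk of $C$. Then $g_i$ is crossed by the distinct edges $g_{i-1}$ and $g_{i+1}$. Put $u_i=\sigma(g_i)$.

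The wedge $W(g_i;g_{i-1},g_{i+1})$ does not contain $C$. So the walk runs along $g_{i-1}$ towards $u_i$, and along $g_{i+1}$ away from $u_i$. As this holds for all $i$, we have $g_i=u_{i-1}u_{i+1}$.

Thus $u_i$ is joined to $u_{i-2}$ and $u_{i+2}$ by $g_{i-1}$ and $g_{i+1}$, and it is joined to $u_{i-1}$ and $u_{i+1}$ by (F2). These four vertices are distinct, since $g_{i-1}$ and $g_{i+1}$ are distinct edges crossing $g_i$. Hence $S=\{u_1,\dots,u_r\}$ induces a subgraph of minimum degree at least $4$, which has at least $2|S|$ edges. Growing $S$ by $K_3$-extensions gives $e(G)\ge2n$.
\end{proof}

\section{Proofs of the main theorems}\label{sec6}

\subsection{Sparse maximal fan-plane graphs}

Let $r\in\{2,3\}$. Take the cylinder $(\mathbb R/r\mathbb Z)\times[-1,1]$ with coordinates $(\theta,t)$. Contract the circles $t=1$ and $t=-1$ to vertices $a$ and $b$. For $1\le i\le r$, draw
\[
ay_i:\ \theta=i-t\quad(-\tfrac r4\le t\le1),\qquad
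bz_i:\ \theta=i+\tfrac{r-1}2+t\quad(-1\le t\le\tfrac r4).
\]
Each $ay_i$ crosses each $bz_j$ exactly once, always from the same side. We call these $2r$ edges a {\it frame} with {\it poles} $a$ and $b$. Figure~\ref{fig} shows the case $r=2$.

The frame has $2r$ cells with two vertices each, namely $a$ and one $z_i$, or $b$ and one $y_i$. For $r=3$ it also has three quadrilateral cells without vertices. Adding the uncrossed edges $az_i$ and $by_i$ gives a fan-plane graph $B_r\cong K_{2,2r}$.

In a fan-plane graph containing frames, call two non-adjacent vertices {\it locked} if, for some frame, either
\begin{itemize}
\item they are its poles; or
\item neither is a pole, and the closure of no cell of the frame contains both.
\end{itemize}
A locked pair cannot be joined. Indeed, the new edge would have to cross the frame. In the first case it would cross an adjacent edge. In the second it would cross an edge whose unique anchor is a pole, without being incident with that pole.

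We need three small graphs.
\begin{itemize}
\item $A_8$ is $B_3$.
\item $A_9$ arises from $B_3$ by placing a vertex $h$ in one quadrilateral cell. We join $h$ to $a$ and to $b$ closely along two frame edges that bound this cell, with one crossing each.
\item $A_7^-$ arises from $B_2$ by drawing a path $bz_1'a$ closely parallel to $bz_1a$. Adding the uncrossed edge $z_1z_1'$ gives $A_7$.
\end{itemize}
All non-adjacent pairs in $B_2,A_7,A_8,A_9$ are locked, and so are all those in $A_7^-$ except $\{z_1,z_1'\}$. Each of $A_7^-,A_7,A_8,A_9$ has a cell with no vertex. In $A_7^-$ and $A_7$, it lies between $bz_1$ and $bz_1'$.

Next we define an operation $\phi$, modelled on the three-vertex insertion of \cite{HOZD}. A vertex $z$ of degree two is {\it free} if one of its edges, $az$, is uncrossed, and the other, $bz$, is crossed at least twice and has anchor $a$. Given such a vertex in $G$, remove from the sphere a thin open disc containing $z$ and the interior of $az$. Choose the disc so that its boundary meets $G$ only in $a$ and in one point of $bz$. Do the same in a new copy of $B_2$, at a free vertex $z^*$ with uncrossed edge $a^*z^*$ and crossed edge $cz^*$.

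Glue the two remaining discs so that $a=a^*$ and the two cut edges merge into an edge $bc$. There are two ways to do this, which differ by a reflection. Choose the one in which all edges crossing $bc$ do so from the same side. Call the result $\phi(G)$. As an abstract graph, it arises by renaming $z$ as $c$ and replacing the edge $az$ by three paths of length two.

\begin{lemma}\label{phi}
The graph $\phi(G)$ is fan-plane, with three more vertices and five more edges than $G$, and its three new vertices are free. It is $2$-connected if $G$ is, and every cell of $G$ with no vertex survives. Every non-adjacent pair of $\phi(G)$ that is not locked was a non-adjacent pair of $G$ that was not locked.
\end{lemma}

\begin{proof}
Only the last assertion needs an argument. Each old frame is unchanged, except that one edge may be prolonged within a cell. So old locked pairs remain locked. The vertices $a$ and $c$ are the poles of the new frame. The three new vertices are adjacent to both poles and lie in three different cells of this frame. All old vertices other than $a$ and $c$ lie in the closure of the fourth cell, and of no other.
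\end{proof}

Let $A_{11}=\phi(A_8)$, and let $A_{12}=\phi(\phi(B_2))$. Let $A_{13}$ arise from $A_7^-$ by applying $\phi$ at both $z_1$ and $z_1'$. For $n\ge14$, let $A_n$ arise from $A_{n-3}$ by applying $\phi$ at one of its most recently added vertices.

\begin{proposition}\label{An}
For $n\in\{7,8,9\}$ and for $n\ge11$, the graph $A_n$ is a $2$-connected maximal fan-plane graph of order $n$. For $n\ge11$ its size is $\lceil\frac53n\rceil-2$. The graphs $A_7,A_8,A_9,A_{11},A_{13}$ have sizes $11,12,14,17,20$, respectively, and each has a cell with no vertex.
\end{proposition}

\begin{proof}
By Lemma~\ref{phi}, it remains only to consider the graphs descended from $A_7^-$. In these we must show that the vertices $c$ and $c'$ replacing $z_1$ and $z_1'$ cannot be joined. Let $F$ and $F'$ be the frames with poles $a,c$ and $a,c'$.

Direct all edges at $a$ away from $a$. The edges $bc$ and $bc'$ cross the original frame from the same side. So we may assume that, directed away from $b$, both are crossed only from the left. Directed towards $b$, they are then crossed only from the right.

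The vertex $c'$ lies in a cell of $F$ that is not incident with $c$. So a new edge $cc'$ crosses an edge $g$ of $F$, necessarily one at $a$. This edge has anchor $c$ and is crossed by $cb$. Hence $g$ crosses the new edge, directed from $c$ to $c'$, from the right. By symmetry, an edge $g'$ of $F'$ at $a$ crosses the new edge, directed from $c'$ to $c$, from the right. Thus $g$ and $g'$ cross it from opposite sides, a contradiction.
\end{proof}

Sparse saturated drawings are also built in \cite{Ch} by placing copies of a drawing in cells that contain no vertex. For fan-plane graphs the idea takes the following form.

\begin{lemma}\label{union}
Let $H_1,\dots,H_t$ be fan-plane graphs drawn side by side in disjoint discs, and suppose that the outer cell of each has no vertex on its boundary. Then an edge that can be added to their union has both ends in the same $H_i$ and meets no other $H_j$.
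\end{lemma}

\begin{proof}
The outer cell of $H_j$ is bounded by edges that are crossed at least twice and have their anchors in $H_j$. So a new edge that meets $H_j$ has an end in $H_j$. If its ends were in different graphs, it would cross an edge of each, and these two edges would be independent.
\end{proof}

\subsection{Proofs of Theorems~\ref{main}--\ref{abstract}}

\noindent{\bf Proof of Theorem~\ref{main}.}
Let $G$ be a maximal fan-plane graph of order $n\ge13$. It is full by Proposition~\ref{full}. If $G$ is linked, then $e(G)\ge\frac53n-2>\frac32n$ by Proposition~\ref{ineq}.

Otherwise, split $G$ by Lemma~\ref{split}. Both parts have a cell with at most $|X|$ vertices, so Proposition~\ref{weakcell} gives
\[
e(G)\ge\tfrac12\bigl(3(n+|X|)-2|X|\bigr)=\tfrac12(3n+|X|).
\]
If $e(G)=\frac32n$, then $X=\emptyset$ and both parts have order divisible by $8$. This proves the lower bound.

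For the upper bound, note that $e(A_8)=\frac32\cdot8$ and that $e(A_i)=\frac32i+\frac12$ for $i\in\{7,9,11,13\}$. Fan-planarity does not depend on the position of $\infty$, so each of these graphs can be drawn with no vertex on its outer cell. By Lemma~\ref{union}, any union of them drawn side by side is maximal. For $n=13,\dots,20$, use the decompositions
\[
13,\quad7+7,\quad7+8,\quad8+8,\quad9+8,\quad9+9,\quad11+8,\quad7+13 .
\]
For larger $n$, add copies of $A_8$. In each case the size is as stated. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{main2}.}
By Proposition~\ref{full} and Lemma~\ref{split}, a $2$-connected maximal fan-plane graph is linked. The lower bound follows from Proposition~\ref{ineq}, and the upper bound from Proposition~\ref{An}. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{strong}.}
We prove the lower bound for all $n\ge4$. A maximal drawing without crossings is a triangulation, and $3n-6\ge2n-2$. So it suffices to show, by induction on $n$, that every full strongly fan-plane graph $G$ with a crossing has $e(G)\ge2n-2$.

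If $G$ is linked, this is Lemma~\ref{nobelt}. Otherwise, split $G$ by Lemma~\ref{split}. The outer part $G_1$ has a crossing by Lemma~\ref{small}. The induction hypothesis and Proposition~\ref{strongcell} give
\[
e(G)\ge2n(G_1)-2+2(n(G_2)-|X|)=2n-2 .
\]

For the upper bound, draw $K_5$ as a convex pentagon with its diagonals. Its wedges are the five tips of the pentagram. Moving $\infty$ to the central cell gives a strongly fan-plane graph with no vertex on its outer cell.

Write $n=5t+r$ with $0\le r\le4$, and draw $t$ such copies side by side. Put $r$ further vertices in a bounded cell of the first copy, and add edges until the drawing is maximal. By Lemma~\ref{union}, all added edges lie within the first $5+r$ vertices. The size is therefore at most $10(t-1)+\binom{5+r}2$. This is at most $2n+18$, and it equals $2n$ when $r=0$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{abstract}.}
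Every admissible drawing of a maximal graph is a maximal drawing. So the strong case follows from the lower bound just proved.

Let $G$ be a maximal fan-planar graph with a fixed fan-planar drawing, which is full. The graph $G$ is connected. Otherwise we could draw its components side by side, each with a vertex on the outer cell, and add an edge.

\step{Claim.} $\beta(G)=0$.

\medskip
Suppose that $\{a,b\}$ is a missing label, and let $e$ and $f$ cross with this label. For a component $K$ of $G-\{a,b\}$, let $D$ be the subdrawing formed by $G[V(K)\cup\{a,b\}]$ together with $e$, $f$ and their ends. Then $D-\{a,b\}$ has at most three components. By Lemma~\ref{belt}, the label $\{a,b\}$ has no belt in $D$. By Lemma~\ref{exist}, it has a first crossing in $D$. Hence $a$ and $b$ lie on a common cell of $G[V(K)\cup\{a,b\}]$.

Make this cell the outer cell, for every $K$. We can then draw these subgraphs in lenses that meet only at $a$ and $b$, and add the edge $ab$ without crossings. This contradicts maximality and proves the claim.

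If the drawing has no crossing, it is a triangulation and we are done. It remains to show, by induction on $n$, that every connected full graph with $\beta=0$ and a crossing has at least $2n-2$ edges. If it is linked, apply Lemma~\ref{nobelt}. Otherwise, Lemma~\ref{split} splits it at one vertex into two connected full graphs with $\beta=0$. Each has a crossing by Lemma~\ref{small}. So its size is at least $(2n(G_1)-2)+(2n(G_2)-2)=2n-2$. \hfill$\Box$

\end{document}
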